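\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}

\title{Short covering codes via saturating sets outside Baer subplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linear codes of covering radius two correspond to saturating sets of projective spaces. If $q$ is the square of a prime, the best known general construction in $\PG(2,q)$ has about $3\sqrt q$ points. We construct saturating sets with at most $(5\sqrt q+3)/2$ points for every odd square $q$, and with at most $(8\sqrt q+4)/3$ points for every even square $q$. It follows that for every prime $p\geq 5$, no smallest saturating set of $\PG(2,p^2)$ is contained in a Baer subplane. In all even dimensions $N\geq4$ we lower the leading constant from $3$ to $2+o(1)$. The planar constructions are explicit, while the higher dimensional one has a probabilistic step.
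\end{abstract}

\section{Introduction}

In what follows, $Q$ is a prime power, $q=Q^2$, and $p$ is a prime. We write $\F_q$ for the field of order $q$ and $\PG(N,q)$ for the projective space of dimension $N$ over it. Background on covering codes can be found in \cite{CHLL}, and on finite geometries in \cite{Hirschfeld}.

\begin{defi}[Covering radius, length function]
A linear code in $\F_q^n$ has \emph{covering radius} $R$ if $R$ is the least integer such that every vector is within Hamming distance $R$ of a codeword. The least length of a linear code with codimension $r$ and covering radius $R$ is denoted by $l_q(r,R)$.
\end{defi}

\begin{defi}[Saturating sets]
A \emph{secant} of a point set $S\subset\PG(N,q)$ is a line with at least two points in $S$. The set $S$ is \emph{saturating} if every point outside $S$ lies on a secant. The least size of such a set is denoted by $s_q(N,1)$.
\end{defi}

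Reading the points of $S$ as the columns of a parity check matrix, one gets $l_q(N+1,2)=s_q(N,1)$, see \cite{Davydov95, DGMP}. Counting the points on the secants shows that
\[
s_q(N,1)\geq(\sqrt2-o(1))\,q^{(N-1)/2}.
\]
For odd $N$, two complementary subspaces of equal dimension form a saturating set with $(2+o(1))q^{(N-1)/2}$ points. Even dimensions are harder. In a plane of arbitrary order, the known bounds are of order $\sqrt{q\ln q}$ \cite{BSzT, Kovacs, Nagy}. For planes of square order, Ughi \cite{Ughi} found saturating sets of about $3\sqrt q$ points, and the following bounds are due to Davydov and to Denaux.

\begin{theorem}[\cite{Davydov95}]\label{thm:Davydov}
$s_q(2,1)\leq 3Q-1$.
\end{theorem}

\begin{theorem}[\cite{Denaux}]\label{thm:Denaux}
For $N\geq2$, we have $s_q(N,1)\leq 3Q^{N-1}+2\,\frac{Q^{N-1}-1}{Q-1}$.
\end{theorem}

The known way to lower the constant $3$ goes through blocking sets.

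\begin{defi}[Double blocking sets]
A point set of a projective plane is a \emph{double blocking set} if it has at least two points on every line.
\end{defi}

A double blocking set of a Baer subplane $\PG(2,Q)$ is saturating in $\PG(2,q)$; see Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP}, who also lift such sets to higher dimensions. If $\F_Q$ has a large proper subfield, then $\PG(2,Q)$ has double blocking sets of size $(2+o(1))Q$ \cite{BHSz, DBHSzV}. For prime $Q=p$, however, the known examples have about $3p$ points (cf.\ \cite{CsH}), and Ball proved the following lower bound.

\begin{theorem}[Ball \cite{Ball}]\label{thm:Ball}
If $p\geq5$ is a prime, then every double blocking set of $\PG(2,p)$ has at least $5(p+1)/2$ points.
\end{theorem}

As far as we know, the leading constant $3$ in Theorems \ref{thm:Davydov} and \ref{thm:Denaux} has not been improved for $q=p^2$. Two questions arise. Can this constant be lowered? And does one lose anything by searching inside a Baer subplane? We answer both in the affirmative.

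\begin{theorem}\label{main:plane}
Let $q=Q^2$. Then
\[
s_q(2,1)\leq
\begin{cases}
(5Q+1)/2 & \text{if } Q\equiv3\pmod4,\\
(5Q+3)/2 & \text{if } Q\equiv1\pmod4,\\
(8Q+4)/3 & \text{if $Q$ is even.}
\end{cases}
\]
\end{theorem}

For prime $Q\geq5$, these values are below Ball's lower bound. Thus no future construction of double blocking sets can match them.

\begin{cor}\label{main:Baer}
If $p\geq5$ is a prime, then no saturating set of minimum size in $\PG(2,p^2)$ is contained in a Baer subplane.
\end{cor}

In higher even dimensions we reach the same leading constant that two complementary subspaces give in odd dimensions.

\begin{theorem}\label{main:space}
Let $q=Q^2$ with $Q\geq71$. For every even $N\geq4$,
\[
s_q(N,1)\leq\left(2+10\sqrt{\frac{\ln Q}{Q}}\right)Q^{N-1}.
\]
\end{theorem}

Both proofs start from two concurrent Baer sublines, or from their higher dimensional analogues, as the constructions of \cite{Davydov95, Denaux} do. The secants of these two pieces cover everything outside $Q+1$ hyperplanes of a pencil. The earlier constructions cover the rest with a third piece of about the same size. In the plane, we use instead that a single additional point does three jobs, one with each subline and one with their common point. The three jobs can be coordinated by the dual of the classical projective triangle \cite{Hirschfeld}, so that about $Q/2$ additional points suffice. In higher dimensions, the remaining hyperplanes can share a random point set in their common axis, and the cost becomes negligible.

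We do not determine the true leading constant, in the plane or in any other dimension. Proposition \ref{prop:lower} shows how much room is left for planar sets which contain the two sublines.

The rest of the paper runs as follows. Section \ref{sec:prelim} fixes the notation and collects some auxiliary statements. Section \ref{sec:plane} contains the proofs of Theorem \ref{main:plane} and Corollary \ref{main:Baer}, together with the limits of the method. Theorem \ref{main:space} is proved in Section \ref{sec:prob}, and in Section \ref{sec:codes} we translate the results to covering codes.

\section{Preliminaries}\label{sec:prelim}

Fix $\omega\in\F_q\setminus\F_Q$. Every vector $y$ over $\F_q$ can be written uniquely as $y=y_0+\omega y_1$, where $y_0$ and $y_1$ are vectors over $\F_Q$. A point is \emph{real} if it is represented by a vector over $\F_Q$. The number of points of $\PG(n,q)$ is denoted by $\theta_n$. A point is \emph{covered} by $S$ if it belongs to $S$ or lies on a secant of $S$. Equivalently, its vector is a linear combination of at most two vectors representing points of $S$.

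We write the points of $\PG(N,q)$ as $(x_1:x_2:y)$, where $x_1,x_2\in\F_q$ and $y\in\F_q^{N-1}$. Put
\[
A=\{(1:0:a)\colon a\in\F_Q^{N-1}\},\qquad B=\{(0:1:b)\colon b\in\F_Q^{N-1}\}.
\]

\begin{lemma}\label{lem:generic}
If $x_1$ and $x_2$ are linearly independent over $\F_Q$, then $(x_1:x_2:y)$ is covered by $A\cup B$.
\end{lemma}
\begin{proof}
The elements $x_1,x_2$ form a basis of $\F_q$ over $\F_Q$. Hence $y=x_1a+x_2b$ for some $a,b\in\F_Q^{N-1}$, and $(x_1,x_2,y)=x_1(1,0,a)+x_2(0,1,b)$.
\end{proof}

The planar problem will be reduced to the following notion, which is domination in the Latin square graph of a group (see \cite{PPT}).

\begin{defi}
Let $G$ be a finite abelian group, written multiplicatively. A set $\cD\subseteq G\times G$ is \emph{dominating} if for every $(x_1,x_2)\in G\times G$ there is a pair $(c_1,c_2)\in\cD$ such that
\[
x_1=c_1\quad\text{or}\quad x_2=c_2\quad\text{or}\quad x_1/x_2=c_1/c_2.
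\]
Let $\gamma(n)$ be the least size of a dominating set for the cyclic group of order $n$.
\end{defi}

\begin{lemma}\label{lem:domination}\mbox{}
\begin{enumerate}
\item[i)] $\gamma(2m)\leq m$ if $m$ is odd, and $\gamma(2m)\leq m+1$ if $m$ is even.
\item[ii)] $\gamma(n)\leq2\lfloor n/3\rfloor+1$ for every $n$.
\item[iii)] $\gamma(n)\geq n/2$ for every $n$.
\end{enumerate}
\end{lemma}

These estimates are elementary and we claim no novelty for them. For completeness, they are verified in the Appendix.

We also need a basic case of Davydov's $q^m$-concatenating construction \cite{Davydov95, DGMP}. We include its short proof.

\begin{lemma}\label{lem:lift}
Suppose that $\PG(N,q)$ has a saturating set of size $n\leq q^m$. Then $s_q(N+2m,1)\leq nq^m+2\theta_{m-1}$.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_n\in\F_q^{N+1}$ represent the points of the set, and choose distinct $\beta_1,\ldots,\beta_n\in\F_{q^m}$. In the $\F_q$-space $\F_q^{N+1}\oplus\F_{q^m}\oplus\F_{q^m}$, take the points represented by
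\[
(s_i,u,\beta_iu)\quad(1\leq i\leq n,\ u\in\F_{q^m}),\qquad (0,u,0),\ (0,0,u)\quad(u\in\F_{q^m}^*).
\]
There are $nq^m+2\theta_{m-1}$ of them. Consider a nonzero vector $(z,u,v)$. If $z=0$, it equals $(0,u,0)+(0,0,v)$. If $z=\lambda s_i$ with $\lambda\neq0$, it equals $\lambda(s_i,u/\lambda,\beta_iu/\lambda)+(0,0,v-\beta_iu)$. Otherwise $z=\lambda s_i+\mu s_j$ with $i\neq j$ and $\lambda\mu\neq0$. The system
\[
\lambda u_1+\mu u_2=u,\qquad\lambda\beta_iu_1+\mu\beta_ju_2=v
\]
has determinant $\lambda\mu(\beta_j-\beta_i)\neq0$. Its solution gives $(z,u,v)=\lambda(s_i,u_1,\beta_iu_1)+\mu(s_j,u_2,\beta_ju_2)$.
\end{proof}

\section{Geometrical arguments in the plane}\label{sec:plane}

\subsection{The construction}

In this section $N=2$. Let $O=(0:0:1)$ and $S_0=A\cup B\cup\{O\}$. Then $S_0$ is the union of two Baer sublines through $O$, and $|S_0|=2Q+1$. Every real point with $x_1=0$ or $x_2=0$ belongs to $S_0$.

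\begin{theorem}\label{thm:reduction}
Let $\cD\subseteq\F_Q^*\times\F_Q^*$ be a dominating set for the group $\F_Q^*$. Then
\[
S=S_0\cup\{(c_1:c_2:\omega)\colon(c_1,c_2)\in\cD\}
\]
is a saturating set of $\PG(2,q)$. Consequently, $s_q(2,1)\leq2Q+1+\gamma(Q-1)$.
\end{theorem}
\begin{proof}
Let $P=(x_1:x_2:y)$ be a point. If $x_1=0$ or $x_2=0$, then $P$ is on the line of $B$ or on the line of $A$, and both are secants. If $x_1$ and $x_2$ are independent over $\F_Q$, then $P$ is covered by Lemma \ref{lem:generic}.

In the remaining case we may scale the vector of $P$ so that $x_1,x_2\in\F_Q^*$. Write $y=y_0+\omega y_1$. If $y_1=0$, then
\[
(x_1,x_2,y)=x_1(1,0,y_0/x_1)+x_2(0,1,0),
\]
so $P$ is covered by $A\cup B$. If $y_1\neq0$, we divide the vector by $y_1$. Thus we may assume that
\[
P=(x_1:x_2:y_0+\omega),\qquad x_1,x_2\in\F_Q^*,\quad y_0\in\F_Q.
\]
Choose $(c_1,c_2)\in\cD$ as in the definition of a dominating set, and let $C=(c_1:c_2:\omega)\in S$.

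If $x_1/x_2=c_1/c_2$, then $P$ lies on the secant $OC$. Otherwise $x_1=c_1$ or $x_2=c_2$. We have
\[
(x_1,x_2,y_0+\omega)=(c_1,c_2,\omega)+(x_1-c_1,\,x_2-c_2,\,y_0).
\]
The last vector is nonzero, its entries are in $\F_Q$, and one of its first two coordinates vanishes. Hence it represents a point of $S_0$, and $P$ lies on the secant joining this point to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:plane}]
Apply Theorem \ref{thm:reduction} and Lemma \ref{lem:domination}. If $Q$ is odd, put $m=(Q-1)/2$. Then $m$ is odd for $Q\equiv3\pmod4$, and we get $2Q+1+m=(5Q+1)/2$ points. For $Q\equiv1\pmod 4$ we get one more point. If $Q$ is even, the size is at most $2Q+2+2\lfloor(Q-1)/3\rfloor\leq(8Q+4)/3$.
\end{proof}

\begin{remark}
For $Q\equiv3\pmod4$ the set is particularly simple. It consists of $S_0$ and the points $(t^2:t:\omega)$, where $t$ runs over the nonzero squares of $\F_Q$. Each of $c_1=t^2$, $c_2=t$ and $c_1/c_2=t$ takes every nonzero square value, and at least one of $x_1$, $x_2$, $x_1/x_2$ is always a square. The same property of squares makes the projective triangle a blocking set.
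\end{remark}

\begin{proof}[Proof of Corollary \ref{main:Baer}]
Let $S$ be a saturating set inside a Baer subplane $\pi$, and let $\ell$ be a line of $\pi$. Choose a point $P$ of $\ell$ outside $\pi$. Every secant of $S$ is a line of $\pi$. Two lines of $\pi$ meet inside $\pi$, so $\ell$ is the only line of $\pi$ through $P$. Hence $\ell$ is a secant. Thus $S$ is a double blocking set of $\pi\simeq\PG(2,p)$, and $|S|\geq(5p+5)/2$ by Theorem \ref{thm:Ball}. On the other hand, $s_{p^2}(2,1)\leq(5p+3)/2$ by Theorem \ref{main:plane}.
\end{proof}

The next table compares the bounds for some primes $Q=p$. The last row is a lower bound for saturating sets inside a Baer subplane.

\begin{center}
\begin{tabular}{l|cccccccc}
$p$ & 7 & 11 & 13 & 17 & 19 & 23 & 29 & 31\\
\hline
Theorem \ref{thm:Davydov} & 20 & 32 & 38 & 50 & 56 & 68 & 86 & 92\\
Theorem \ref{main:plane} & 18 & 28 & 34 & 44 & 48 & 58 & 74 & 78\\
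Theorem \ref{thm:Ball} & 20 & 30 & 35 & 45 & 50 & 60 & 75 & 80
\end{tabular}
\end{center}

\subsection{Notes on the limits of the method}

By Lemma \ref{lem:domination} \textit{iii)}, Theorem \ref{thm:reduction} cannot give fewer than $(5Q+1)/2$ points. Its proof never uses a secant joining two of the additional points. Even if all secants are taken into account, the possible gain is small.

\begin{prop}\label{prop:lower}
Every saturating set of $\PG(2,q)$ which contains $S_0$ has at least $(\sqrt{11}-1)Q-O(1)$ points. Here $\sqrt{11}-1\approx2.317$.
\end{prop}
\begin{proof}
Let $S\supseteq S_0$ be saturating, and let $k=|S\setminus S_0|$. Consider
\[
Z=\{(x_1:1:y)\colon x_1\in\F_Q^*,\ y\in\F_q\setminus\F_Q\}.
\]
This set has $Q(Q-1)^2$ points and lies on $Q-1$ lines through $O$. A line through $O$ contains at most $Q(Q-1)$ points of $Z$, and any other line contains at most $Q-1$.

The secants of $S_0$ are the lines $x_1=0$, $x_2=0$ and $y=ax_1+bx_2$ with $a,b\in\F_Q$. None of them meets $Z$. Among the other secants of $S$, at most $k$ pass through $O$, and at most $2Qk+\binom k2$ do not. Every point of $Z$ lies on a secant, as the points of $S\cap Z$ are joined to $O$. Therefore
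\[
Q(Q-1)^2\leq kQ(Q-1)+\left(2Qk+\binom k2\right)(Q-1).
\]
This yields $Q(Q-1)\leq3Qk+k^2/2$, whence $k\geq(\sqrt{11}-3)Q-O(1)$.
\end{proof}

In particular, the constant $2$ of Theorem \ref{main:space} cannot be reached in the plane by extending $S_0$.

\section{Probabilistic approach in higher dimensions}\label{sec:prob}

Put $M=N-1$, and let $\Pi\simeq\PG(M-1,q)$ be the subspace $x_1=x_2=0$. By Lemma \ref{lem:generic}, the points not covered by $A\cup B$ lie in $Q+1$ hyperplanes through $\Pi$. A point of $\Pi$ can be used in all of these hyperplanes, so it pays to take many points in $\Pi$ and only a few in each hyperplane. The next lemma is a first moment argument of the kind used in \cite{BSzT, Kovacs}, adapted to this unbalanced situation.

\begin{lemma}\label{lem:random}
Let $E\subset\AG(M,q)$ be a set of $k\geq1$ points, no three of which are collinear. Then there is a set $T\subseteq\PG(M-1,q)$ with
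\[
|T|\leq\left\lceil\frac{2M\theta_{M-1}\ln q}{k}\right\rceil
\]
such that for every $y\in\F_q^M\setminus E$, some vector $y-z$ with $z\in E$ represents a point of $T$.
\end{lemma}
\begin{proof}
Let $t$ be the stated bound. Choose $t$ points of $\PG(M-1,q)$ independently and uniformly at random, and let $T$ be the set of these points. Fix $y\notin E$. Each line through $y$ contains at most two points of $E$, so the vectors $y-z$ represent at least $k/2$ different points. The probability that $T$ misses all of them is at most
\[
\left(1-\frac{k}{2\theta_{M-1}}\right)^t\leq\exp\left(-\frac{tk}{2\theta_{M-1}}\right)\leq q^{-M}.
\]
There are fewer than $q^M$ choices for $y$. Hence $T$ is suitable with positive probability.
\end{proof}

\begin{theorem}\label{thm:general}
Let $N=M+1$, where $M\geq3$ is odd. For every integer $k$ with $1\leq k\leq Q^{M-1}$,
\[
s_q(N,1)\leq2Q^M+\frac{Q^M-1}{Q-1}+(Q+1)k+\left\lceil\frac{2M\theta_{M-1}\ln q}{k}\right\rceil.
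\]
\end{theorem}
\begin{proof}
Write $M=2m+1$ and identify $\F_q^M$ with $\F_{q^m}\oplus\F_{q^m}\oplus\F_q$. The set $\{(u,u^2,0)\colon u\in\F_{q^m}\}$ has $Q^{M-1}$ points. No three of them are collinear over $\F_q$, since they would then be collinear points of a parabola over $\F_{q^m}$. Let $E$ consist of $k$ of these points, and let $T\subseteq\Pi$ be given by Lemma \ref{lem:random}.

Choose a set $\mathcal C\subset\F_Q^2$ of $Q+1$ vectors representing the points of $\PG(1,Q)$. Let $S$ be the union of $A$, $B$, $T$, the set of real points of $\Pi$, and
\[
\{(c_1:c_2:z)\colon(c_1,c_2)\in\mathcal C,\ z\in E\}.
\]
The size of $S$ is at most the claimed bound. We show that $S$ covers every point $P=(x_1:x_2:y)$.

If $x_1$ and $x_2$ are independent over $\F_Q$, we apply Lemma \ref{lem:generic}. If $x_1=x_2=0$, then $y=y_0+\omega y_1$ shows that $P$ is covered by the real points of $\Pi$. Otherwise we may scale the vector of $P$ so that $(x_1,x_2)\in\mathcal C$. If $y\in E$, then $P\in S$. If $y\notin E$, choose $z\in E$ such that $y-z$ represents a point of $T$. Then
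\[
(x_1,x_2,y)=(x_1,x_2,z)+(0,0,y-z),
\]
and both vectors on the right represent points of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:space}]
Put $\delta=\sqrt{(\ln Q)/Q}$. From $Q\geq71$ we get $\delta\leq1/4$ and $\delta Q\geq16$.

First let $N\in\{4,6\}$, so that $M\in\{3,5\}$. We apply Theorem \ref{thm:general} with $k=\lceil4\delta Q^{M-1}\rceil\leq Q^{M-1}$. We have
\[
(Q+1)k\leq4.06\,\delta Q^M+Q+1.
\]
Since $\theta_{M-1}\leq\frac q{q-1}Q^{2M-2}$ and $\ln q=2\delta^2Q$, we also have
\[
\left\lceil\frac{2M\theta_{M-1}\ln q}{k}\right\rceil\leq\frac{q}{q-1}M\delta Q^M+1\leq5.01\,\delta Q^M+1.
\]
The remaining terms satisfy
\[
\frac{Q^M-1}{Q-1}+Q+2\leq2Q^{M-1}\leq\frac{\delta Q^M}8.
\]
Altogether,
\begin{equation}\label{eq:base}
s_q(N,1)\leq(2+9.2\,\delta)Q^{N-1}\qquad\text{for }N\in\{4,6\}.
\end{equation}

Now let $N=4+2m$ with $m\geq2$. By \eqref{eq:base}, we have $s_q(4,1)\leq4.3\,Q^3\leq q^m$. Lemma \ref{lem:lift} therefore gives
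\[
s_q(N,1)\leq(2+9.2\,\delta)Q^{N-1}+2\theta_{m-1}.
\]
Finally, $2\theta_{m-1}\leq4Q^{N-6}\leq0.8\,\delta Q^{N-1}$, which completes the proof.
\end{proof}

\section{Covering codes}\label{sec:codes}

We now return to the coding theoretic terminology. The quality of a covering code is usually measured by the average number of codewords within the covering radius of a vector.

\begin{defi}[Covering density]
The \emph{covering density} of a $q$-ary linear code with length $n$, codimension $r$ and covering radius $2$ is
\[
q^{-r}\left(1+n(q-1)+\binom n2(q-1)^2\right).
\]
The least value of this quantity for given $q$ and $r$ is denoted by $\mu_q(r)$.
\end{defi}

The covering density is at least $1$, and it is at most $n^2/(2q^{r-2})$. For odd $r$ and $q=p^2$, Theorems \ref{thm:Davydov} and \ref{thm:Denaux} give $\mu_q(r)\leq9/2+o(1)$. Using $l_q(r,2)=s_q(r-1,1)$, we obtain the following from Theorems \ref{main:plane} and \ref{main:space}.

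\begin{cor}
Let $q$ tend to infinity through square prime powers.
\begin{enumerate}
\item[i)] $\mu_q(3)\leq\frac{25}8+o(1)$ if $q$ is odd, and $\mu_q(3)\leq\frac{32}9+o(1)$ if $q$ is even.
\item[ii)] $\mu_q(r)\leq2+o(1)$, uniformly for all $r\geq4$.
\end{enumerate}
\end{cor}
\begin{proof}
Part \textit{i)} follows from Theorem \ref{main:plane}, and part \textit{ii)} for odd $r$ follows from Theorem \ref{main:space}. For even $r$, two complementary subspaces of equal dimension give $n=2\theta_{r/2-1}\leq\frac{2q}{q-1}q^{(r-2)/2}$.
\end{proof}

Thus, over every large field of square order, density $2+o(1)$ is available in each codimension $r\geq4$, whatever the subfield structure of $\F_Q$. We do not know whether the same is true for $r=3$ and $q=p^2$. By Theorem \ref{thm:Ball} and Proposition \ref{prop:lower}, a corresponding saturating set could neither lie in a Baer subplane nor contain $S_0$.

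\section{Appendix}

\noindent\textit{Proof of Lemma \ref{lem:domination}.} We write the cyclic group additively, as $\Z_n$. For $\cD\subseteq\Z_n^2$, let $C_1$, $C_2$ and $C_3$ be the sets of values taken on $\cD$ by $c_1$, $c_2$ and $c_1-c_2$, respectively. Then $\cD$ is dominating if and only if
\begin{equation}\label{eq:dom}
x_1\notin C_1\ \text{ and }\ x_2\notin C_2\quad\Longrightarrow\quad x_1-x_2\in C_3.
\end{equation}

\textit{i)} Let $H\simeq\Z_m$ be the subgroup of index two in $\Z_{2m}$. Condition \eqref{eq:dom} holds if $C_1=C_2=C_3=H$. So it is enough to find a set of pairs in $\Z_m^2$ on which each of $c_1$, $c_2$ and $c_1-c_2$ takes every value.

If $m$ is odd, the $m$ pairs $(2i,i)$ will do. If $m$ is even, take
\[
(2i,i)\quad(0\leq i<m/2),\qquad(2i+1,i)\quad(m/2\leq i<m).
\]
The first coordinates run through the even residues and then through the odd ones. The second coordinates run through all residues. The differences take every value except $m/2$, so it remains to add the pair $(m/2,0)$.

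\textit{ii)} Let $h=\lfloor n/3\rfloor$, and consider the $2h+1$ pairs of integers
\[
(a,\,-a-h)\quad(-h\leq a\leq0),\qquad(a,\,h+1-a)\quad(1\leq a\leq h).
\]
Both coordinates run through all integers in $[-h,h]$. So do the differences: they are $-h,-h+2,\ldots,h$ for the first family and $-h+1,-h+3,\ldots,h-1$ for the second.

Reduce these pairs modulo $n$. If $x_1\notin C_1$ and $x_2\notin C_2$, then $x_1$ and $x_2$ are represented by integers in $[h+1,n-h-1]$. The difference of these integers has absolute value at most $n-2h-2\leq h$. Hence \eqref{eq:dom} holds.

\textit{iii)} Suppose that $|\cD|<n/2$. Then the complements $X_i=\Z_n\setminus C_i$ have more than $n/2$ elements each. Pick $x_2\in X_2$. The sets $X_1$ and $x_2+X_3$ have a common element $x_1$, and the pair $(x_1,x_2)$ violates \eqref{eq:dom}.\hfill\qed

\end{document}
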